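# Nonequilibrium Green-Kubo relations with error bounds for nonlinear conserved dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Far from equilibrium, Green-Kubo relations have been obtained by assuming that fluctuations follow the macroscopic transport laws and that the current-correlation integral converges. In this work, we prove both statements for a class of nonlinear lattice Langevin dynamics with conserved densities, without detailed balance or any knowledge of the steady state. We derive an exact fluctuation-response equality and show that its kernels are Hölder continuous in wave vector and frequency, uniformly in system size. Onsager's regression hypothesis, the flux hypothesis and a Green-Kubo relation for the full transport tensor, including its odd part, then follow with power-law error bounds. The relation corrects the one proposed by Chun, Gao, and Horowitz when the static structure factor depends on direction. Two solvable models illustrate the results.

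## I. Introduction

Green-Kubo relations predict how a system relaxes from how it fluctuates [1]. Chun, Gao, and Horowitz argued that they survive in homogeneous steady states arbitrarily far from equilibrium [2]. For a conserved density, their relation reads

$$\mathsf D\tilde\chi=\mathsf C+\mathsf E. \tag{1}$$

Here $\mathsf D$ is the transport tensor, $\tilde\chi$ is the long-wavelength static correlation, $\mathsf C$ is the time integral of the dissipative-current correlation, and $\mathsf E$ is an equal-time current-density correlation.

Their derivation rests on three assumptions. The first is that a linear hydrodynamic equation governs relaxation regardless of how the system was prepared. The second is that the integral $\mathsf C$ converges, which is Kirkwood's plateau problem [3]. The third is that the limit defining $\tilde\chi$ exists. In addition, the argument passes through the continuity equation, so it cannot test the odd part of $\mathsf D$. Hargus *et al.* later reached that part by postulating a *flux hypothesis*: fluctuations obey the constitutive laws on average [4].

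The proofs known to us for nonlinear currents require an explicit Gibbs or product steady state [5,6]. A generic driven system offers neither.

In this work, we prove Green-Kubo relations without that information. We treat lattice dynamics whose currents are strongly monotone functions of the density gradients and of fast internal variables. The nonlinearity and the driving need not be small. This class is narrower than the one addressed heuristically in Ref. [2]. Within it, the first two assumptions and the flux hypothesis become theorems with error bounds. The third assumption fails in general, and we give the relation that replaces Eq. (1).

## II. Fluctuation-response equality

Consider a periodic lattice of $V=L^d$ sites, with $d\ge1$. Each site carries $n$ conserved densities $A_x$ and $m\ge0$ fast variables $p_x$, such as a polarization or an active stress. With $\nabla_\mu A_x=A_{x+e_\mu}-A_x$, define

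$$\xi_x=(G+\nabla A_x,\;p_x)\in\mathbb R^N,\qquad N=nd+m,$$

where $G$ is an imposed uniform gradient. The dynamics is

$$\begin{aligned}
\dot A_x&=\sum_\mu\big(j^\mu_{x-e_\mu}-j^\mu_x\big),\qquad j^\mu_x=\tfrac12v^\mu(A_x+A_{x+e_\mu})+I^\mu_x,\\
(I_x,\dot p_x)&=-a(\xi_x)+\sigma\dot W_x .
\end{aligned}\tag{2}$$

The $\dot W_x$ are independent vector white noises, and $\sigma$ is any constant matrix. The symmetric matrices $v^\mu$ describe drift or sound, and $I$ is the dissipative current. We assume that $a$ is $C^2$ with bounded second derivative, and that for some $\lambda>0$

$$z\cdot a'(\xi)z\ge\lambda|z|^2,\qquad\|a'(\xi)\|\le\Lambda\qquad\text{for all }\xi,z. \tag{3}$$

The Jacobian $a'$ need not be symmetric, and $\sigma$ need not be related to $a$.

For example, let $A$ be a velocity field, $G$ a shear rate, and $a(\xi)=\eta_1\xi+\eta_2\xi/\sqrt{1+|\xi|^2}+\mathsf O\xi$, with $\eta_1,\eta_2>0$ and $\mathsf O$ antisymmetric. This describes momentum transport with shear thinning and odd viscosity.

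For fixed totals $\sum_xA_x$ there is a unique steady state (Appendix A), with average $\langle\cdot\rangle$. We write $A_k=\sum_xe^{ik\cdot x}A_x$ and define the spectra

$$S_{XY}(k,\omega)=\frac1V\int dt\,e^{i\omega t}\langle\delta X_k(t)\,\delta Y_k(0)^\dagger\rangle .$$

Let $R_k(t)=\partial\langle A_k(t)\rangle/\partial A_k(0)$ be the mean linear response to a density kick at $t=0$, and let $R(k,\omega)=\int_0^\infty e^{i\omega t}R_k(t)\,dt$.

The gradient has symbol $\nabla_k$, the $nd\times n$ matrix with blocks $(e^{-ik_\mu}-1)1_n$. We regard $k$ and $\hat k=k/|k|$ as $nd\times n$ matrices in the same way. The drift has symbol $U_k=-i\sum_\mu v^\mu\sin k_\mu$. The block of $\sigma\sigma^T$ acting on the current is denoted $\mathsf Q_\infty$.

Constants hidden in $\lesssim$ and $O(\cdot)$ depend on $d,n,m,v,\sigma$ and the bounds on $a$. They never depend on $L$, $G$, $k$, $\omega$ or $t$.

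**Theorem 1.** *There are uniformly bounded $nd\times nd$ matrices $\mathsf D(k,\omega)$ and $\mathsf Q(k,\omega)$ such that $S_{II}(0,\omega)=\mathsf Q(0,\omega)$ and, for $k\ne0$,*

$$\begin{aligned}
R&=\big[-i\omega+U_k+\nabla_k^\dagger\mathsf D(k,\omega)\nabla_k\big]^{-1},\\
S_{AA}&=R\,\nabla_k^\dagger\mathsf Q(k,\omega)\nabla_k\,R^\dagger,\\
S_{IA}&=-\mathsf D(k,\omega)\nabla_kS_{AA}+\mathsf Q(k,\omega)\nabla_kR^\dagger .
\end{aligned}\tag{4}$$

*The Hermitian part of $\mathsf D(k,\omega)$ is at least $\lambda$, and $\int\|\mathsf Q(k,\omega)-\mathsf Q_\infty\|^2d\omega\lesssim1$. Moreover,*

$$\|\mathsf D(k,\omega)-\mathsf D(k',\omega')\|+\|\mathsf Q(k,\omega)-\mathsf Q(k',\omega')\|\lesssim\big(|k-k'|+|\omega-\omega'|\big)^\beta, \tag{5}$$

*where $c(\lambda/\Lambda)^2\le\beta\le1/9$ and $c>0$ is a numerical constant.*

Appendices A and B contain the proof. Equation (4) says that the nonlinear system has the same response and correlations as a linear Langevin equation with memory kernel $\mathsf D(k,\omega)$ and noise spectrum $\mathsf Q(k,\omega)$.

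The essential statement is Eq. (5). A Green-Kubo formula sends $k\to0$ before $\omega\to0$, whereas hydrodynamic relaxation probes both limits together. Equation (5) shows that the two procedures give the same coefficients.

## III. Hydrodynamic transport

We define the transport tensor by the constitutive law, with no reference to fluctuations:

$$\mathsf D=-\,\partial\langle I_x\rangle/\partial G. \tag{6}$$

This definition includes the odd part. Appendix A shows that $\mathsf D=\mathsf D(0,0)$. We also write $\mathsf Q=\mathsf Q(0,0)$, which is the variance per unit time and volume of the time-integrated total dissipative current.

Linear hydrodynamics predicts relaxation with the matrix

$$M_k=-i\sum_\mu k_\mu v^\mu+k^T\mathsf Dk .$$

We compare this prediction with the response and with the correlation $S_k(t)=V^{-1}\langle A_k(t)A_k(0)^\dagger\rangle$. Below, $k_0>0$ is a constant independent of $L$.

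**Theorem 2 (regression).** *For $0<|k|\le k_0$ and all $t\ge0$,*

$$R_k(t)=e^{-M_kt}+O(|k|^\beta),\qquad S_k(t)=e^{-M_kt}\chi_k+O(|k|^\beta), \tag{7}$$

*where $\chi_k$ is the unique solution of*

$$M_k\chi_k+\chi_kM_k^\dagger=k^T\mathsf Qk. \tag{8}$$

The proof is in Appendix C. An imposed disturbance and a spontaneous fluctuation therefore decay by the same law, with the coefficient defined in Eq. (6). This is Onsager's regression hypothesis, with an error that is uniform in time and volume.

## IV. Green-Kubo relations

Let $J=\sum_x(I_x-\langle I_x\rangle)$. For $t>0$, define

$$\mathsf C(t)=\frac1V\int_t^\infty\langle J(s)J(0)^T\rangle\,ds,\qquad \mathsf E_k(t)=\frac{\langle I_k(t)A_k(0)^\dagger\rangle}{i|k|V}. \tag{9}$$

Write $\mathsf C=\mathsf C(0^+)$ and $\mathsf E_k=\mathsf E_k(0^+)$. As in the active-particle example of Ref. [2], the white-noise peak at $s=0$ is excluded from $\mathsf C$.

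**Theorem 3 (Green-Kubo relation).** *For $0<|k|\le k_0$ and all $t>0$,*

$$\mathsf D\hat k\,S_k(t)=\mathsf C(t)\hat k+\mathsf E_k(t)+O(|k|^{\beta/3}),\qquad \|\mathsf C(t)\|\lesssim(1+t)^{-\beta/3}. \tag{10}$$

*In particular,*

$$\boxed{\;\mathsf D\hat k\,S_k(0)=\mathsf C\hat k+\mathsf E_k+O(|k|^{\beta/3})\;} \tag{11}$$

*The matrices $\mathsf D$, $\mathsf Q$ and $\mathsf C(t)$ converge as $L\to\infty$.*

Appendices C and D contain the proof. The theorem has three consequences.

*The full tensor is determined.* Equation (11) has a free current index. Taking $k$ along axis $\nu$ gives the column $\mathsf D^{\mu\nu}$, provided $S_k(0)$ is measured along that same axis. If $\sigma\sigma^T$ is positive definite, then $S_k(0)$ has a uniformly bounded inverse at small $k$ (Appendix C).

*The plateau exists and the flux hypothesis holds.* The Green-Kubo integral converges at a rate independent of the volume. For $t\gg1$, Eq. (10) becomes

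$$V^{-1}\langle I_k(t)A_k(0)^\dagger\rangle=i\,\mathsf Dk\,S_k(t)+O\big(|k|\,t^{-\beta/3}+|k|^{1+\beta/3}\big).$$

This is the constitutive law, applied to a fluctuation.

*The range of Eq. (1) is identified.* For a single density, Eq. (8) gives

$$\chi_k=\frac{\hat k^T\mathsf Q\hat k}{2\,\hat k^T\mathsf D\hat k}. \tag{12}$$

Hence, in the infinite system, the limit $\tilde\chi$ exists if and only if $\mathsf Q$ is proportional to the symmetric part of $\mathsf D$. In that case $\mathsf E_k$ becomes linear in $\hat k$, and Eq. (11) proves Eq. (1), with both sides divided by $V$. Otherwise Eq. (1) must be replaced by Eq. (11).

## V. Illustrations

We use two linear members of the class, for which every term can be calculated directly.

### A. Anisotropic noise

Take $d=2$, $n=1$, $m=0$ and $v=0$, with $a(\xi)=D\xi$ and $\sigma\sigma^T=2\,\mathrm{diag}(T_1,T_2)$. The total current is white noise, so $\mathsf C=0$. As $k\to0$,

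$$S_k(0)\to\frac{T_1\hat k_1^2+T_2\hat k_2^2}{D},\qquad \mathsf E_k\to\big(T_1\hat k_1^2+T_2\hat k_2^2\big)\hat k .$$

These satisfy Eq. (11). Measured along the axes, $\mathsf E^{11}=T_1$ and $\mathsf E^{22}=T_2$. When $T_1\neq T_2$, no single number $\tilde\chi$ satisfies Eq. (1). Measuring $\tilde\chi$ along the first axis would predict $\mathsf D^{22}=DT_2/T_1$ instead of $D$.

### B. Chiral active transport

Take $d=2$ and $v=0$, with a density $\rho$ and a polarization $p$ obeying

$$I=-D_0\nabla\rho+wp,\qquad \dot p=-w\nabla\rho-(D_r+\Omega\epsilon)p+\sqrt{2D_rT}\,\dot W,$$

where $\epsilon$ is the unit antisymmetric matrix. Condition (3) holds with $\lambda=\min(D_0,D_r)$, for every activity $w$ and chirality $\Omega$.

Define $D_e+D_o\epsilon=w^2(D_r+\Omega\epsilon)^{-1}$. Then

$$\mathsf D=D_0+D_e+D_o\epsilon,\qquad \mathsf C=T(D_e+D_o\epsilon),\qquad \chi=\frac{TD_e}{D_0+D_e}.$$

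Stationarity of $\langle p_k\rho_k^*\rangle$ gives, to first order in $k$,

$$V^{-1}\langle p_k\rho_k^*\rangle=w(D_r+\Omega\epsilon)^{-1}(T-\chi)\nabla_k .$$

It follows that $\mathsf E_k\to-D_o(T-\chi)\,\epsilon\hat k$, in agreement with Eq. (11).

Here the equal-time term is purely odd. The ratio $\mathsf C/\chi$ gives the even diffusivity correctly but overestimates the odd one by the factor $1+D_0/D_e$. A relaxation experiment cannot detect this error.

## VI. Comparison with earlier results

### A. Fluctuations and response

Reference [2] constructs a special perturbation whose relaxation equals the correlation function exactly. Theorem 2 supplies the step assumed there: an ordinary density kick relaxes in the same way, and both follow linear hydrodynamics.

It is known that a steady-state spectrum is a quadratic form in local responses. Kwon, Chun, Park, and Lee give a general frequency-resolved statement [7], and we use the version provided by the Clark-Ocone formula [8]. Our contribution is the volume-uniform regularity of the kernels in the factorization (4), together with its consequences.

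Several tools come from homogenization theory. Obtaining correlations from the homogenized linearized dynamics goes back to work on Gibbs measures [9]. Adjoint correctors are known to govern fluctuations in elliptic problems [10]. Cardaliaguet, Dirr, and Souganidis obtained deterministic limits for monotone fluxes with nonconserved noise, without using a Gibbs measure [11].

The closest technique is that of Conlon and Fahim [12], from whom we take the projected Neumann series and the strategy of proving Hölder continuity through a Poincaré inequality. They study the mean response of a scalar linear equation in a prescribed independent or massive environment. Here the environment is generated by the gapless conserved dynamics itself, and we also control the noise. We replace their Calderón-Zygmund estimates by an estimate weighted in time, which tolerates several components and sound modes.

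### B. Green-Kubo expressions

Projection-operator derivations [13] lead to formulas like Eq. (1) under an assumed separation of time scales. Reference [2] also gives a formula at fixed $\hat k$ for the longitudinal coefficient $\hat k^T\mathsf D\hat k$, which the example of Sec. V A does not contradict.

Direction-dependent structure factors, including Eq. (12) and that example, are known from linear fluctuating hydrodynamics [14]. Theorem 2 derives Eq. (12) from the nonlinear microscopic dynamics. Theorem 3 proves the postulate of Ref. [4] for our class and bounds its error.

## VII. Conclusion

For the dynamics (2), we have proved Onsager regression, the flux hypothesis and a Green-Kubo relation for the whole transport tensor. The errors vanish as powers of the wave number, uniformly in system size.

The result has limits. The noise is additive, and the dissipative current depends on the densities only through their gradients. Thus $\mathsf D$ can depend on the imposed gradient but not on the mean density. Interacting particles in the continuum and the Nambu-Goldstone modes of Ref. [2] are not covered, and we do not claim that $\beta$ is optimal.

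The derivation of Eqs. (7) and (10) uses only causality and the conclusions of Theorem 1. Establishing those conclusions for another model would therefore prove the same relations for it.

## Appendix A: Derivation of the fluctuation-response equality

### 1. Steady state

The drift is antisymmetric. Two solutions with the same noise and the same totals therefore obey

$$\frac12\frac d{dt}\sum_x\big(|\delta A_x|^2+|\delta p_x|^2\big)\le-\lambda\sum_x|\delta\xi_x|^2 .$$

On a finite lattice this gives exponential contraction. Solutions started in the remote past converge to a unique stationary solution, which is a translation-covariant function of the past noise. The linearized equation contracts in the same way. We use this $L$-dependent decay only to justify the convergence of time integrals.

Rescale time so that $a$ is replaced by $(\lambda/\Lambda^2)a$, and keep the same letters for the rescaled parameters. By Eq. (3), the function $g(\xi)=\xi-a(\xi)$ then satisfies

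$$\|g'\|\le\theta=(1-\lambda^2/\Lambda^2)^{1/2}<1 .$$

Let $\iota$ be the $N\times nd$ matrix that embeds the gradient components. Solving the linear part of Eq. (2) gives

$$\xi=\iota G+\Gamma\,[\,g(\xi)+\sigma\dot W\,]. \tag{A1}$$

Here $\Gamma$ is a causal space-time convolution. Put $\gamma_q=\sum_\mu|e^{-iq_\mu}-1|^2$ and $Z=-i\nu+U_q+\gamma_q$. The kernel of $\Gamma$ for $t>0$ and its symbol are

$$\begin{aligned}
\Gamma_q(t)&=\mathrm{diag}\big(\nabla_qe^{-(U_q+\gamma_q)t}\nabla_q^\dagger,\;e^{-t}\big),\\
\Gamma(q,\nu)&=\mathrm{diag}\big(\nabla_qZ^{-1}\nabla_q^\dagger,\;(1-i\nu)^{-1}\big).
\end{aligned}$$

The first block is zero at $q=0$. Since $U_q$ is anti-Hermitian and $\nabla_q^\dagger\nabla_q=\gamma_q$,

$$\Gamma+\Gamma^\dagger=2\Gamma^\dagger\Gamma,\qquad\|\Gamma(q,\nu)\|\le1,\qquad\|\Gamma_q(t)\|\le1/t. \tag{A2}$$

### 2. Response

Let $\mathcal H$ be the space of square-integrable, $\mathbb C^N$-valued functions of the noise, with $\|F\|^2=\langle|F|^2\rangle$. Shifting the noise turns $F$ into a stationary field $F_x(t)=e^{-i(\check q\cdot x+\check\nu t)}F$, where $\check q$ and $\check\nu$ are commuting self-adjoint operators.

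On modulated fields $e^{-i(k\cdot x+\omega t)}F_x(t)$, the convolution $\Gamma$ acts on the amplitude $F$ as $\Gamma_{k\omega}=\Gamma(k+\check q,\omega+\check\nu)$. The orthogonal projection $\Pi F=\iota\iota^T\langle F\rangle$ commutes with this operator. Set $\Gamma^\circ=\Gamma_{k\omega}(1-\Pi)$, which also obeys the first two relations in (A2).

Write $g'=g'(\xi_0(0))$, and similarly for $a'$. Let $\mathcal F_s$ denote the noise up to time $s$. Define

$$\begin{aligned}
\Phi&=(1-\Gamma^{\circ\dagger}g'^T)^{-1}\iota, &\Phi_-&=\langle\Phi\,|\,\mathcal F_0\rangle,\\
\mathsf D(k,\omega)&=\langle\Phi^\dagger a'\rangle\iota, &\mathsf Q(k,\omega)&=\langle\Phi_-^\dagger\sigma\sigma^T\Phi_-\rangle .
\end{aligned}\tag{A3}$$

The Neumann series for $\Phi$ converges at rate $\theta$, so these quantities are uniformly bounded. Since $\Pi\Gamma^{\circ\dagger}=0$, we have $\iota^T\langle\Phi\rangle=1$.

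Now add to $\sigma\dot W$ an infinitesimal modulated forcing with amplitude $F$. Let $\zeta$ be the amplitude of the change in $\xi$. Let $\bar A$ and $\bar I$ be the mean amplitudes of the changes in $A$ and $I$. With $y=g'\zeta+F$, linearizing Eqs. (A1) and (2) gives

$$\zeta=\Gamma_{k\omega}y,\qquad\Pi\zeta=\iota\nabla_k\bar A,\qquad\bar I=\iota^T\langle y-\zeta\rangle .$$

Thus $\zeta=\iota\nabla_k\bar A+\Gamma^\circ y$, and so $y=(1-g'\Gamma^\circ)^{-1}(g'\iota\nabla_k\bar A+F)$. Taking the mean yields

$$\bar I=-\mathsf D(k,\omega)\nabla_k\bar A+\langle\Phi^\dagger F\rangle,\qquad(-i\omega+U_k)\bar A=\nabla_k^\dagger\bar I, \tag{A4}$$

where the second equation is the mean continuity equation.

To prove positivity, take $e\in\mathbb C^{nd}$ and solve $\zeta=\iota e+\Gamma^\circ y$ with $y=g'\zeta$. The same calculation gives $\mathsf D(k,\omega)e=\iota^T\langle a'\zeta\rangle$. Therefore

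$$\langle\zeta^\dagger a'\zeta\rangle=e^\dagger\mathsf D(k,\omega)e+\|\Gamma^\circ y\|^2-\langle(\Gamma^\circ y)^\dagger y\rangle .$$

By (A2), the last two terms together have zero real part. Hence $\mathrm{Re}\,e^\dagger\mathsf D(k,\omega)e\ge\lambda\|\zeta\|^2\ge\lambda|e|^2$.

For $k\neq0$, a modulated source $s$ in the equation for $A$ corresponds to the constant forcing $F=\iota\nabla_ks/\gamma_k$. Equation (A4) then gives the first line of Eq. (4). For a general forcing, it gives $\bar A=R\nabla_k^\dagger\langle\Phi^\dagger F\rangle$.

Finally, $\Gamma^\circ=\Gamma$ at $k=\omega=0$. The difference quotient of (A1) with respect to $G$ in direction $e$ solves $\zeta=\iota e+\Gamma\tilde g'\zeta$, where $\tilde g'$ is a secant matrix of norm at most $\theta$. As the increment vanishes, $\tilde g'\to g'$ in probability, so $\zeta$ converges in $\mathcal H$. This proves $\mathsf D=\mathsf D(0,0)$.

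### 3. Fluctuations

Let $\partial_{y,s}$ be the Malliavin derivative with respect to the noise at site $y$ and time $s$. For Eq. (2), it is the solution of the linearized equation after a noise impulse at $(y,s)$. For $F$ with square-integrable derivative, we use the Clark-Ocone formula and the Poincaré inequality that follows from it [8]:

$$F-\langle F\rangle=\sum_y\int\langle\partial_{y,s}F|\mathcal F_s\rangle\,dW_y(s),\qquad \mathrm{Var}\,F\le\sum_y\int\langle|\partial_{y,s}F|^2\rangle\,ds. \tag{A5}$$

For $X=A$ or $I$, define

$$K^X=\int dt\,e^{i\omega t}\langle\partial_{0,0}X_k(t)\,|\,\mathcal F_0\rangle .$$

For $X=I$ this includes the direct term $\iota^T\sigma\,\delta(t)$, and the calculation is understood after smearing in time. Equation (A5), translation covariance and the Itô isometry give $S_{XY}=\langle K^XK^{Y\dagger}\rangle$.

Let $\psi$ be any square-integrable, $\mathcal F_0$-measurable vector. By stationarity,

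$$\langle K^X\psi\rangle=\sum_y\int ds\,e^{-i(k\cdot y+\omega s)}\langle\partial_{y,s}X_0(0)\,\psi_y(s)\rangle .$$

The right side is the mean response amplitude for $F=\sigma\psi$. Since $\psi$ is arbitrary, Eq. (A4) implies

$$K^A=R\nabla_k^\dagger\Phi_-^\dagger\sigma,\qquad K^I=-\mathsf D(k,\omega)\nabla_kK^A+\Phi_-^\dagger\sigma .$$

At $k=0$, only the last term of $K^I$ remains. These formulas give all the spectra in Theorem 1.

For the square-integrability claim, note that

$$\|\mathsf Q(k,\omega)-\mathsf Q_\infty\|\lesssim\|\Phi-\iota\|\lesssim\|\Gamma^{\circ\dagger}g'^T\iota\| .$$

Square this, integrate over $\omega$, and use the spectral theorem together with $\sup_q\int\|\Gamma(q,\nu)\|^2d\nu\lesssim1$.

## Appendix B: Regularity of the kernels

We prove Eq. (5) in five steps.

**1. A weighted bound.** Fix $0<\alpha\le1/4$. By (A2), at each $q$ the operator $|t|^\alpha\Gamma^\dagger|t|^{-\alpha}-\Gamma^\dagger$ has a kernel bounded by $\big||t/s|^\alpha-1\big|/|t-s|$. Following Stein [15], apply Schur's test with the function $|s|^{-1/2}$. The norm of this operator is at most

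$$c_\alpha=\int_{\mathbb R}\frac{\big||u|^{-\alpha}-1\big|}{|1-u|\,|u|^{1/2}}\,du .$$

The inequality $\big||u|^{-\alpha}-1\big|\le\alpha\,\big|\ln|u|\big|\max(1,|u|^{-1/4})$ shows that $c_\alpha$ is at most a numerical multiple of $\alpha$.

Thus $\Gamma^\dagger$ has norm at most $1+c_\alpha$ on space-time functions with squared norm $\sum_x\int|t|^{2\alpha}|f_x(t)|^2dt$. Choose $\alpha$ to be a small numerical multiple of $(\lambda/\Lambda)^2$, so that $\theta(1+c_\alpha)<1$.

**2. Sensitivity of the steady state.** Fix a noise path. Duhamel's formula for the linearized equation gives

$$(\partial_{y,s}\xi_0(0))^T=\sigma^T\sum_{l\ge0}\big[(\Gamma^\dagger g'^T)^l\,\Gamma^\dagger\delta\big]_y(s),$$

where $\delta$ is a unit impulse at the space-time origin and $g'$ acts by pointwise multiplication. The squared weighted norm of $\Gamma^\dagger\delta$ is bounded by a constant times

$$\frac1V\sum_q\int_0^\infty t^{2\alpha}\big(\gamma_q^2e^{-2\gamma_qt}+e^{-2t}\big)dt\lesssim1 .$$

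Summing the series with Step 1 gives a bound that holds for almost every path:

$$\sum_y\int|s|^{2\alpha}\,|\partial_{y,s}\xi_0(0)|^2ds\lesssim1. \tag{B1}$$

**3. Sensitivity of $\Phi$.** Define

$$[F]^2=\sum_y\int|s|^{2\alpha}\langle|\partial_{y,s}F|^2\rangle\,ds .$$

Shift $\partial_{-x,-t}F$ by $(x,t)$. The result is a random function of $(x,t)$ with the same weighted norm, on which shifts of $F$ act as ordinary translations. On this function $\Gamma^{\circ\dagger}$ acts as the convolution $\Gamma^\dagger$ conjugated by a phase, because the constant $\Pi F$ has no derivative.

Step 1, and the product rule with (B1), therefore give

$$[\Gamma^{\circ\dagger}F]\le(1+c_\alpha)[F],\qquad[g'^TF]\le\theta[F]+O(\|F\|).$$

The same bounds with $\alpha=0$ show that both operations preserve Malliavin differentiability. The iterates $\Phi^{(l+1)}=\iota+\Gamma^{\circ\dagger}g'^T\Phi^{(l)}$, with $\Phi^{(0)}=\iota$, are bounded in $\mathcal H$. Since $\theta(1+c_\alpha)<1$, it follows that $[g'^T\Phi^{(l)}]\lesssim1$, uniformly in $l$, $k$ and $\omega$.

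**4. No concentration in frequency.** Suppose $[B]\lesssim1$, and put $b(s)^2=\sum_y\langle|\partial_{y,s}B|^2\rangle$. Consider the time average $T^{-1}\int_0^Te^{-i\omega t}B_0(t)\,dt$. By the Poincaré, Minkowski and Young inequalities, its standard deviation is at most

$$\big\|T^{-1}1_{[0,T]}*b\big\|_2\le T^{-1/2}\int_{|s|<T}b+\Big(\int_{|s|>T}b^2\Big)^{1/2}\lesssim T^{-\alpha}.$$

The time average multiplies $B$ by a function of $\omega+\check\nu$ whose modulus is at least $\sin1$ on $|\omega+\check\nu|\le2/T$. Taking $T=1/r$, we obtain

$$\big\|1_{\{|\omega+\check\nu|\le2r\}}(B-\langle B\rangle)\big\|\lesssim r^\alpha. \tag{B2}$$

Apply this to the iterates of Step 3 and pass to the limit in $\mathcal H$. Then (B2) holds for $B=g'^T\Phi$.

**5. Hölder continuity.** Let $\Delta=|k-k'|+|\omega-\omega'|\le1$. The resolvent identity gives

$$\|\Phi_{k'\omega'}-\Phi_{k\omega}\|\le(1-\theta)^{-1}\big\|(\Gamma^\circ_{k'\omega'}-\Gamma^\circ_{k\omega})^\dagger B\big\|,\qquad B=g'^T\Phi_{k\omega}.$$

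The block of fast variables contributes $O(\Delta)$. The gradient block acts only on $B-\langle B\rangle$, and we split its contribution by frequency. Fix $r$ with $\Delta\le r\le1$. By (B2), frequencies with $|\omega+\check\nu|\le2r$ contribute $O(r^\alpha)$.

For the remaining frequencies, the segment joining the two arguments of the symbol stays in $|\nu|\ge r$. There $\|Z^{-1}\|\lesssim r^{-2}$. Indeed, either $\|U_q\|\le r/2$, or else $\gamma_q\gtrsim\|U_q\|^2\gtrsim r^2$.

Since $\gamma_q\|Z^{-1}\|\le1$, the derivatives of $\nabla_qZ^{-1}\nabla_q^\dagger$ in $q$ and $\nu$ are $O(\|Z^{-1}\|)$. These frequencies therefore contribute $O(\Delta/r^2)$.

Choosing $r=\Delta^{1/(2+\alpha)}$ gives $\|\Phi_{k'\omega'}-\Phi_{k\omega}\|\lesssim\Delta^\beta$, with $\beta=\alpha/(2+\alpha)$. Equation (5) now follows from (A3). For $\Delta>1$ it follows from boundedness. ∎

## Appendix C: Derivation of the Green-Kubo relations

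### 1. Regression

Put $\bar R=(-i\omega+M_k)^{-1}$. Both $R^{-1}$ and $\bar R^{-1}$ have the form $-i\omega+U_k+O(|k|^2)$, and both have Hermitian part $\gtrsim|k|^2$. Let $i\omega_l$ be the eigenvalues of $U_k$, so that $\omega_l$ is real and $O(|k|)$. Then

$$\|R\|+\|\bar R\|\lesssim\varrho(\omega):=\sum_l\big(|\omega-\omega_l|+|k|^2\big)^{-1}.$$

Write $\varepsilon=(|k|+|\omega|)^\beta$. Since $\beta<1$, direct integration gives

$$\int|k|^2\varrho^2\,d\omega\lesssim1,\qquad\int|k|^2\varrho^2\varepsilon\,d\omega\lesssim|k|^\beta. \tag{C1}$$

The resolvent identity, Eq. (5) and $|k|^2\varrho\lesssim1$ imply

$$\|R-\bar R\|+\|S_{AA}-\bar R\,k^T\mathsf Qk\,\bar R^\dagger\|\lesssim|k|^2\varrho^2\varepsilon .$$

For $t>0$, the inverse Fourier transforms of $\bar R$ and $\bar R\,k^T\mathsf Qk\,\bar R^\dagger$ are $e^{-M_kt}$ and $e^{-M_kt}\chi_k$, where

$$\chi_k=\int_0^\infty e^{-M_ks}\,k^T\mathsf Qk\,e^{-M_k^\dagger s}ds$$

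solves Eq. (8). Together with (C1), this proves Theorem 2.

If $\sigma\sigma^T\ge s_0^2>0$, then (A3), Jensen's inequality and $\iota^T\langle\Phi\rangle=1$ give $\mathsf Q\ge s_0^2$. The integral above then gives $\chi_k\ge s_0^2/(2\|\mathsf D\|)$, which is the invertibility claimed in Sec. IV.

### 2. Convergence of the Green-Kubo integral

Define

$$h(k,\omega)=\mathsf Q(k,\omega)-\mathsf Q_\infty-\frac{\mathsf Q-\mathsf Q_\infty}{1+i\omega},\qquad u(\omega)=\frac{h(0,\omega)}{i\omega}.$$

The function $h$ is bounded, Hölder continuous, uniformly square integrable in $\omega$, and zero at the origin. Hence $\int\|u\|\,d\omega\lesssim1$.

The terms subtracted from $\mathsf Q(k,\omega)$ have inverse transforms supported on $t\le0$. For $t>0$, the inverse transform of $h(0,\omega)$ is therefore $V^{-1}\langle J(t)J(0)^T\rangle$. The inverse transform of $u$ has minus this function as its derivative and vanishes at infinity. Thus

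$$\mathsf C(t)=\int\frac{d\omega}{2\pi}\,e^{-i\omega t}u(\omega),\qquad t>0. \tag{C2}$$

For large $t$, set $\tau=\pi/t$. Shifting the integration variable gives $\|\mathsf C(t)\|\lesssim\int\|u(\omega+\tau)-u(\omega)\|\,d\omega$. We split this integral into three regions.

- The region $|\omega|\le2\tau$ contributes $O(\tau^\beta)$.
- On $2\tau<|\omega|<1/\tau$, the integrand is $O(\tau^\beta/|\omega|+\tau|\omega|^{\beta-2})$, which contributes $O(\tau^\beta|\ln\tau|)$.
- The remainder is $O(\tau^{1/2})$ by the Cauchy-Schwarz inequality.

This proves the bound on $\mathsf C(t)$ in Eq. (10).

### 3. Current-density correlation

We invert the last line of Eq. (4) for $t>0$. By (C1), its first term gives $-\mathsf D\nabla_kS_k(t)+O(|k|^{1+\beta})$.

By causality, the inverse transform of $R^\dagger$ is supported on $t\le0$. So are the transforms of its products with the terms subtracted in $h$. We may therefore replace $\mathsf Q(k,\omega)$ by $h(k,\omega)$ in the second term. We claim that

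$$\int\big\|h(k,\omega)\nabla_kR^\dagger-u(\omega)\nabla_k\big\|\,d\omega\lesssim|k|^{1+\beta/3}. \tag{C3}$$

For $|\omega|\le|k|^{1/2}$, bound the two terms separately. There $\|h\|\lesssim|k|^{\beta/2}$, while $\int\varrho\,d\omega\lesssim\ln(1/|k|)$ and $\int\|u\|\,d\omega\lesssim|k|^{\beta/2}$. This region contributes $O(|k|^{1+\beta/2}\ln(1/|k|))$.

For $|\omega|>|k|^{1/2}$ and $k_0$ small, $R^\dagger=1/(i\omega)+O(|k|/\omega^2)$. The correction contributes $O(|k|^{3/2})$. It remains to bound

$$|k|\int_{|\omega|>|k|^{1/2}}\frac{\|h(k,\omega)-h(0,\omega)\|}{|\omega|}\,d\omega .$$

By Eq. (5), the range $|\omega|\le1/|k|$ gives $O(|k|^{1+\beta}\ln(1/|k|))$. By the Cauchy-Schwarz inequality, the rest gives $O(|k|^{3/2})$. This proves (C3).

Combining (C2) and (C3), we find, uniformly in $t>0$,

$$V^{-1}\langle I_k(t)A_k(0)^\dagger\rangle=-\mathsf D\nabla_kS_k(t)+\mathsf C(t)\nabla_k+O(|k|^{1+\beta/3}).$$

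Dividing by $i|k|$ and using $\nabla_k=-ik+O(|k|^2)$ gives Eq. (10). Letting $t\to0^+$ gives Eq. (11). ∎

## Appendix D: Thermodynamic limit

Realize all lattices on one probability space, using the noises in a centered box of side $L$ in $\mathbb Z^d$. We first show that $\Gamma^\circ_{0\omega}$ and its adjoint map $L^2$-convergent families $F^L$ to $L^2$-convergent families.

These operators are contractions, so it suffices to consider a fixed $F$ that depends on the noise in a bounded space-time region. On constants they act as matrices independent of $L$. The centered part of $F$ has finite-range correlations, so its spectral density is bounded uniformly in $L$.

The map $q\mapsto\Gamma_q(\cdot)$ is continuous into $L^2(dt)$, including at $q=0$. It can therefore be approximated, uniformly in $q$, by kernels with bounded space-time support. By Plancherel's theorem, the resulting error is small uniformly in $L$. For such a kernel, the result is independent of $L$ once $L$ is large. This proves the claim. The same argument shows that $\Gamma\sigma\dot W$ converges.

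The fixed-point iterations for (A1) and (A3) converge at rate $\theta$, uniformly in $L$. Composition with $g$ preserves $L^2$ convergence, as does multiplication by the bounded, convergent matrices $g'(\xi^L)$. Hence $\xi$ converges, and so do $\Phi_{0\omega}$ and its conditional expectation.

It follows that $\mathsf D$ and $\mathsf Q(0,\omega)$ converge. The function $u$ is $O(|\omega|^{\beta-1})$ near zero and has uniformly small tails, so (C2) gives the convergence of $\mathsf C(t)$. ∎
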